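\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\osc}{osc}

\title{\Large\bfseries Minimax Bayesian intensity smoothing for Poisson processes\\
with vanishing intensities and aggregated counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Poisson process with periodic intensity $\la_0$ is observed over $n$ periods,
either completely or through counts in $m$ bins per period. We construct a
spline prior, not depending on $n$, whose posterior contracts in $L^2$ at the
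minimax rate $n^{-\alpha/(1+2\alpha)}+m^{-\alpha}$ for every $\alpha>0$ and every
nonnegative $\alpha$-H\"older intensity. There is no logarithmic factor, no bound
on $\la_0$ has to be known, and $\la_0$ may vanish on an arbitrary set. More
precisely, the stochastic error is governed by
$\int(\la_0/n)^{2\alpha/(1+2\alpha)}$, and we prove a matching local lower bound.
The posterior also adapts pointwise to the local smoothness and size of the
intensity, up to logarithmic factors. Zeros are a real obstacle: they slow the
$L^2$ rate of a standard hierarchical prior by a power of $n$.
\end{abstract}

\section{Introduction}

Periodic count data are commonly modelled by an inhomogeneous Poisson process.
Two features of such data complicate the estimation of the intensity. Events may
be rare or absent during part of the period, and they are often recorded only as
totals over short time intervals. This paper asks whether a Bayesian procedure
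can be rate-optimal in the presence of both, when the smoothness and the range of
the intensity are unknown.

Our starting point is \citet{BSZ}. They proved general contraction theorems for
intensities bounded away from zero and applied them to a free-knot spline prior
of order $q$. Their Theorem~3 assumes that $\la_0$ is $\alpha$-H\"older with
$\alpha\le q$ and lies between known bounds $0<M_1<M_2$. It gives the $L^2$ rate
$(n/\log^pn)^{-\alpha/(1+2\alpha)}$, for any $p>1$, when $n$ periods are fully
observed. For aggregated counts the conclusion concerns only the integrals of the
intensity over the bins.

Gaussian process priors were subsequently treated by \citet{GS} and \citet{KZ},
and an $L^1$ theory was developed by \citet{DRRS} and \citet{GKR}. The latter also
give pointwise rates for P\'olya trees. Rates without logarithms were obtained by
\citet{GMSS} for histograms and by \citet{DFG} for log-Gaussian priors. Both
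results are stated for positive intensities and tune the prior to the smoothness.
\citet{JP} study Poisson regression trees in $L^1$. For densities, exact adaptation
was achieved by \citet{GZ}, among others, and \citet{NP} allow conditional
densities to vanish at the price of a logarithm. We know of no adaptive posterior
contraction result at the minimax $L^2$ rate over a full nonnegative H\"older ball
of intensities, even up to logarithms.

There is a structural reason for this gap. The testing approach of \citet{GGV}
works with the Hellinger distance, in which the minimax rate changes when no lower
bound is imposed \citep{Birge}. Here it drops to $n^{-\alpha/(2+2\alpha)}$. The
likelihood calls for a fine resolution where the intensity is small, and using that
resolution elsewhere spoils the $L^2$ rate. \citet{BSZ} suggest adding a simulated
homogeneous process to the data. The resulting procedure is randomized, and its
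guarantee is the one for $1+\la_0$, which does not improve where events are rare.

We construct a prior whose posterior, given the actual data, has $L^2$ error of
order at most
\[
\Big(\int_0^1\Big(\frac{\la_0(t)}n\Big)^{\frac{2\alpha}{1+2\alpha}}dt\Big)^{1/2}
+m^{-\alpha}+n^{-\frac{\alpha}{1+\alpha}}(\log n)^{4\alpha+3}.
\]
This holds for every $\alpha>0$, uniformly over nonnegative H\"older balls and over
the number of bins $m\le\infty$. Apart from the logarithm in the last term, we show
that this is the local minimax rate around every intensity. The last term is
negligible for each fixed $\la_0\not\equiv0$, and also in the worst case over a ball.
We show as well that the prior of \citet{BSZ} cannot attain this rate.

Several ingredients are borrowed. Penalized piecewise polynomial fits on recursive
partitions were used for Poisson data by \citet{KN} and \citet{WN}, and we bound
likelihood ratios over a countable model as in \citet{BC}. Our splines are encoded
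in the manner of \citet{KT}. Grouping parameters in blocks to avoid a logarithm
goes back to \citet{HKP}. Bounding a posterior by a local modification of the
parameter is the method of \citet{HRS}, \citet{CR} and \citet{RR}. The
intensity-dependent bandwidth in our proofs is that of \citet{PR}, who obtained the
corresponding pointwise rates for a kernel density estimator and $\alpha\le2$.

Section~\ref{sec:model} describes the model and the prior. The results are stated in
Section~\ref{sec:theory}, and Section~\ref{sec:con} discusses their limitations.
All proofs are in the appendix.

\section{Model and prior}\label{sec:model}

\subsection{Data and statistical model}

We take the period as the unit of time. Superposing the $n$ observed periods gives a
Poisson process $N$ on $[0,1)$ with intensity $n\la$. For $m<\infty$ we see only the
counts in $m$ consecutive bins of length $\Delta=1/m$. The case $m=\infty$,
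$\Delta=0$ stands for full observations. In both cases the data are denoted by $X$.

Let $\bar\la$ be the function obtained by averaging $\la$ over each bin, with
$\bar\la=\la$ if $m=\infty$. Call an interval \emph{observed} if it is a union of
bins; for $m=\infty$ all intervals are observed. For an observed interval $I$ put
\[
L_I(\la)=e^{-n\int_I\la}\prod_{t\in N\cap I}\bar\la(t),\qquad
\rho_I^2(\la,\la_0)=\int_I\Big(\sqrt{\bar\la}-\sqrt{\bar\la_0}\Big)^2 .
\]
We omit the index when $I=[0,1)$. The likelihood is proportional to $L(\la)$. The
distance $\rho$ is the one used by \citet{BSZ} in their general theorems, for full
and for discrete observations.

\subsection{Prior on the intensity function}\label{sec:prior}

We use a binary tree of half-open intervals, called \emph{nodes}, with root $[0,1)$.
A node consisting of $k\ge2$ bins is split into its first $\lceil k/2\rceil$ bins and
the rest. Every other node is halved. Thus a node $I$ is observed if and only if
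$|I|\ge\Delta$. If $I$ has depth $d=d(I)$, then
\begin{equation}\label{eq:len}
2^{-d-1}\le|I|\le2^{1-d}.
\end{equation}
Indeed, an observed node has $\lfloor m2^{-d}\rfloor$ or $\lceil m2^{-d}\rceil$
bins, with $m2^{-d}>1/2$, and halving preserves \eqref{eq:len}. The \emph{weight} of
the node is $w(I)=(d+1)^2$.

By a spline we mean a piecewise polynomial; knots may have full multiplicity. With a
node $I$ of depth $d$ and weight $w$ we associate the splines that can be built as
follows.
\begin{enumerate}
\item (Order and knots): Choose integers $q\ge1$ and $s\ge0$ with $q^22^s\le w$. Let
$J_1,\dots,J_{2^s}$ be the nodes $s$ generations below $I$, from left to right. Let
$a_i$ be their left endpoints, and put $\eta=2^{1-d-s}$.
\item (Step size): Choose $\delta=2^{-j}$ with $j\in\{0,\dots,w\}$.
\item (Pieces): Put $p_0=0$, and let the spline equal
\[
p_i(t)=p_{i-1}(t)+\delta\sum_{l=0}^{q-1}z_{il}\Big(\frac{t-a_i}{\eta}\Big)^l
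\]
on $J_i$. Here the $z_{il}$ are integers, with $|z_{1l}|\le2^{w/q}$, and
$|z_{il}|\le4^q$ for $i\ge2$.
\end{enumerate}
The \emph{dictionary} $\GG_I$ is the set of all nonnegative functions on $I$ that
are restrictions of a spline associated with $I$ or with one of its ancestors.

A \emph{configuration} $u$ on a node $I$ is a partition of $I$ into finitely many
nodes $J$, the \emph{leaves}, together with an element of $\GG_J$ for each leaf. We
write $\Gamma_I$ for the set of these configurations and $W(u)$ for the sum of the
weights of the leaves. We also write $u$ for the resulting function on $I$. The
\emph{tree prior} is the distribution on $\Gamma_{[0,1)}$ given by
\begin{equation}\label{eq:prior}
\Pi^\circ(\gamma)\propto e^{-90\,W(\gamma)} .
\end{equation}
It is proper, by Lemma~\ref{lem:dict}(i) and \eqref{eq:kraft} below. For full
observations our \emph{spline prior} $\Pi$ is the law of the function $\gamma$.

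\subsection{Completion within the bins}\label{sec:bins}

For $m<\infty$ the data depend on the intensity only through its bin integrals, so
the shape within the bins must come from the prior. We use interpolation at
geometrically spaced points, which is stable and accurate to every order. This is a
discrete version of the device in the extension theorem of \citet{Seeley}.

Let $\kappa$ be the largest integer with $2^\kappa\le(m+1)/2$. On the $j$th bin
$[a,a+\Delta)$, for $j\le(m+1)/2$, let $P\la$ be the derivative of the polynomial of
degree at most $\kappa+1$ that interpolates $t\mapsto\int_0^t\la$ at
\[
a,\quad a+\Delta,\quad a+2\Delta,\quad a+4\Delta,\quad\dots,\quad a+2^\kappa\Delta .
\]
On the remaining bins use the mirror image of this rule. Let $\Phi\la$ be the $L^2$
projection of $P\la$ onto the closed convex set $\{g\ge0:\bar g=\bar\la\}$.

For $m<\infty$ the spline prior $\Pi$ is the law of $\Phi\gamma$ under $\Pi^\circ$.
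Since $\Phi$ preserves the bin integrals, it preserves the likelihood. Hence
$\Pi(\cdot\mid X)$ is the image of $\Pi^\circ(\cdot\mid X)$ under $\Phi$. The prior
depends on the observation scheme $m$, but not on $n$ or on any property of $\la_0$.

\section{Theoretical results}\label{sec:theory}

\subsection{Contraction rates for general tree priors}

The probabilistic part of the argument uses only two properties of the dictionaries.
Consider arbitrary finite sets $\GG_I$ of nonnegative integrable functions on the
nodes, with $1\in\GG_{[0,1)}$, such that for some $A>0$,
\begin{align}
\log|\GG_I|&\le A\,w(I),\label{eq:en}\\
g|_J&\in\GG_J\quad\text{whenever $g\in\GG_I$ and $J\subset I$ is a node.}\label{eq:re}
\end{align}
For an observed node $I$ define
\[
\chi_I^2(g)=\int_I\frac{(\bar g-\bar\la_0)^2}{\bar g},\qquad
\Psi_n(I)=\inf_{v\in\Gamma_I}\big\{n\chi_I^2(v)+W(v)\big\},
\]
with $0/0=0$. The quantity $\Psi_n(I)$ is the best trade-off between approximation
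and complexity on $I$. It does not involve $\la_0$ outside $I$.

\begin{theorem}[Contraction on all nodes]\label{th:gen}
Assume \eqref{eq:en} and \eqref{eq:re}, put $b=A+1$, and let
$\Pi^\circ(\gamma)\propto e^{-10bW(\gamma)}$. Let $\la_0\ge0$ be integrable and
$x>0$. Call $\gamma$ \emph{good} if the following hold for every observed node $I$:
\begin{itemize}
\item[(a)] $n\rho_I^2(\gamma,\la_0)\le11b\,\{\Psi_n(I)+(d(I)+1)^3\}+4x$;
\item[(b)] if $n\chi_I^2(g)+4x\le w(I)$ for some $g\in\GG_I$, then the restriction
of $\gamma$ to $I$ belongs to $\GG_I$.
\end{itemize}
Then $\EE_{\la_0}\Pi^\circ(\gamma\text{ is not good}\mid X)\le4e^{-x}$ for all $n$
and $m$.
\end{theorem}

Part (a) prevents the difficulty of one region from spreading to another. Part (b)
says that the posterior does not split a node needlessly. It will exclude narrow
spikes, which are hardly visible in $\rho$ but can be large in $L^2$.

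\subsection{Contraction rates for the spline prior}

Let $\HH(\alpha,R)$ be the set of nonnegative functions on $[0,1]$ whose derivatives
of orders $0,\dots,\lceil\alpha\rceil-1$ are bounded by $R$, the last one being
H\"older of order $\alpha-\lceil\alpha\rceil+1$ with constant $R$. Put
\[
r_n(\la_0)=\Big(\int_0^1\Big(\frac{\la_0(t)}n\Big)^{\frac{2\alpha}{1+2\alpha}}dt\Big)^{1/2},
\qquad \tau_n=n^{-\frac\alpha{1+\alpha}} .
\]
The following theorem is our main result.

\begin{theorem}[Contraction rate for the spline prior]\label{th:main}
For all $\alpha,R>0$ there are $M$ and $n_0$ such that for all $n\ge n_0$, all
$m\in\NN\cup\{\infty\}$ and all $\la_0\in\HH(\alpha,R)$,
\begin{equation}\label{eq:main}
\EE_{\la_0}\Pi\Big(\|\la-\la_0\|_2>M\big\{r_n(\la_0)+m^{-\alpha}
+\tau_n(\log n)^{4\alpha+3}\big\}\Bigm|X\Big)\le\frac4n .
\end{equation}
In particular, for $M$ large enough,
\begin{equation}\label{eq:minimax}
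\EE_{\la_0}\Pi\Big(\|\la-\la_0\|_2>M\big\{n^{-\frac\alpha{1+2\alpha}}+m^{-\alpha}\big\}
\Bigm|X\Big)\le\frac4n .
\end{equation}
Moreover,
\begin{equation}\label{eq:hell}
\EE_{\la_0}\Pi\Big(n\rho^2(\la,\la_0)>M\min\Big\{\Big(\frac n{\inf\la_0+\tau_n}
\Big)^{\frac1{1+2\alpha}},\ m\log^3n\Big\}\Bigm|X\Big)\le\frac4n .
\end{equation}
\end{theorem}

Compared with Theorem~3 of \citet{BSZ}, assertion \eqref{eq:minimax} has no
logarithm, no restriction on $\alpha$, no lower bound and no known upper bound. It
also shows that aggregated counts recover the intensity itself at the full-data rate
as soon as $m\gtrsim n^{1/(1+2\alpha)}$. By \eqref{eq:hell}, the rate in $\rho$ is
$n^{-\alpha/(1+2\alpha)}$ if $\la_0$ is bounded away from zero. It is never worse
than $n^{-\alpha/(2+2\alpha)}$, and it is parametric up to logarithms for fixed $m$.

\citet{BSZ} ask in their final section for rates that reflect the local behaviour of
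the intensity. For our prior the same argument gives such rates.

\begin{theorem}[Local rates]\label{th:loc}
Let $m=\infty$, let $U$ be a dyadic interval and let $\alpha,R>0$. There are $M$ and
$n_0$ with the following property. If $n\ge n_0$ and $\la_0\ge0$ is integrable and
agrees on $U$ with an element of $\HH(\alpha,R)$, then the set of $\la$ with
\[
|\la(t)-\la_0(t)|\le M(\log n)^5\Big\{\Big(\frac{\la_0(t)}n\Big)^{\frac\alpha{1+2\alpha}}
+\tau_n+n^{-1/2}\Big\}\quad\text{for all }t\in U
\]
has expected posterior probability at least $1-4/n$.
\end{theorem}

\subsection{Lower bounds}

To show that \eqref{eq:main} is sharp around each intensity $f$, consider the class
\[
\mathcal U(f)=\big\{g\in\HH(\alpha,R):\ f\le g\le2(f+\tau_n+m^{-\alpha})\big\}.
\]

\begin{theorem}[Local minimax lower bound]\label{th:low}
For all $\alpha,R>0$ there are $c>0$ and $n_0$ such that for all $n\ge n_0$, all $m$,
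all $f\in\HH(\alpha,R/2)$ and every, possibly randomized, estimator $\hat\la$,
\[
\sup_{g\in\mathcal U(f)}\PP_g\big(\|\hat\la-g\|_2\ge c\{r_n(f)+m^{-\alpha}+\tau_n\}\big)\ge c .
\]
\end{theorem}

The theorem applies in particular to a draw from any posterior. Since
$(y/n)^{\alpha/(1+2\alpha)}\le y\vee\tau_n$ for $y\ge0$, every $g\in\mathcal U(f)$
has $r_n(g)\lesssim r_n(f)+m^{-\alpha}+\tau_n$. So the upper and lower bounds over
$\mathcal U(f)$ agree, except for the logarithm attached to $\tau_n$. Taking $f=R/2$
shows that \eqref{eq:minimax} is the minimax rate for all $m$. Taking $f=0$ and
$m=\infty$, and truncating $\hat\la$ at $2\tau_n$, shows that
$\tau_n^{1/2}=n^{-\alpha/(2+2\alpha)}$ is the minimax rate in $\rho$. Our posterior is
therefore exactly minimax in both distances, although the two rates differ.

The last theorem explains why we changed the prior.

\begin{theorem}[Suboptimality of two standard priors]\label{th:sub}
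Let $m=\infty$. In each of the following cases there are $R,c>0$ and
$f_n\in\HH(\alpha,R)$ such that
$\EE_{f_n}\Pi'(\|\la-f_n\|_2\le c\,\delta_n\mid X)\to0$.
\begin{itemize}
\item[(i)] $\Pi'$ is the spline prior of \citet{BSZ}, $\alpha>0$ and
$\delta_n=(n/\log n)^{-\alpha/(1+2\alpha)}$. Here $M_1<f_n<M_2$ for large $n$.
\item[(ii)] $\Pi'$ is the law of a histogram with $Y$ equal cells and independent
standard exponential heights, where $Y-1$ is Poisson. Here $0<\alpha\le1$ and
$\delta_n=(n^\alpha\log n)^{-1/(2+2\alpha)}$.
\end{itemize}
\end{theorem}

In case (ii) the loss is a power of $n$. It is incurred on an interval where $f_n$ is
constant, and it is caused by zeros of $f_n$ elsewhere.

\section{Concluding remarks}\label{sec:con}

A single posterior attains the minimax $L^2$ rate over every nonnegative H\"older
ball, for full and for aggregated data, and it is more accurate when the intensity is
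small. The prior was designed to establish this. It is discrete, its draws may jump,
its constants have not been tuned, and we do not offer an efficient sampler. Whether
smooth free-knot B-spline priors attain the $L^2$ rate up to logarithms in the
presence of zeros is not settled here.

The logarithms in Theorem~\ref{th:loc} and in the last term of \eqref{eq:main} are
not claimed to be optimal. They arise because Theorem~\ref{th:gen} controls the error
only over blocks of polylogarithmically many spline pieces. Exact rates in $L^r$ for
$r>2$ would require control within these blocks.

\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{th:gen}}

A pair $(I,u)$ with $u\in\Gamma_I$ is determined by the nonempty set of leaves of $u$
and their functions. Hence, by \eqref{eq:en},
\begin{equation}\label{eq:kraft}
\sum_I\sum_{u\in\Gamma_I}e^{-bW(u)}\le\prod_J\big(1+|\GG_J|e^{-bw(J)}\big)-1
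\le\exp\Big(\sum_{d\ge0}2^de^{-(d+1)^2}\Big)-1<1 .
\end{equation}
For $\varphi\ge0$ we have
$\EE_{\la_0}\prod_{t\in N}\varphi(t)=\exp(n\int(\varphi-1)\la_0)$, and $\la_0$ may be
replaced by $\bar\la_0$ if $\varphi$ is constant on the bins. Also $L_I(\la_0)>0$
almost surely. It follows that for observed $I$,
\begin{equation}\label{eq:mom}
\EE_{\la_0}\frac{L_I(g)}{L_I(\la_0)}\le1,\qquad
\EE_{\la_0}\sqrt{\frac{L_I(g)}{L_I(\la_0)}}=e^{-n\rho_I^2(g,\la_0)/2},\qquad
\EE_{\la_0}\frac{L_I(\la_0)}{L_I(g)}\le e^{n\chi_I^2(g)} .
\end{equation}
The first relation and $1\in\GG_{[0,1)}$ show that the posterior is well defined. By
the other two, Markov's inequality and \eqref{eq:kraft}, there is an event of
probability at least $1-2e^{-x}$ on which, for all observed $I$ and all
$u,v\in\Gamma_I$,
\[
\log\frac{L_I(u)}{L_I(\la_0)}\le-n\rho_I^2(u,\la_0)+2bW(u)+2x,\qquad
\log\frac{L_I(\la_0)}{L_I(v)}\le n\chi_I^2(v)+bW(v)+x .
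\]
We work on this event. If $\chi_I^2(v)<\infty$, then $L_I(v)>0$ and
\begin{equation}\label{eq:odds}
O(u,v):=\frac{e^{-10bW(u)}L_I(u)}{e^{-10bW(v)}L_I(v)}
\le\exp\big\{-n\rho_I^2(u,\la_0)-8bW(u)+n\chi_I^2(v)+11bW(v)+3x\big\}.
\end{equation}

Fix an observed node $I$ of depth $d$. Each $\gamma$ induces a configuration
$\gamma_I\in\Gamma_I$, which we now exchange for $v$. There are two cases.

If $I$ is a union of leaves of $\gamma$, let $\gamma_I$ consist of these leaves with
their functions, and let $\gamma'$ be obtained by replacing them by $v$. Among such
$\gamma$ with $\gamma_I=u$ the map $\gamma\mapsto\gamma'$ is injective. Since the
likelihood factorizes over $I$ and its complement,
$\Pi^\circ(\gamma\mid X)=O(u,v)\Pi^\circ(\gamma'\mid X)$. These $\gamma$ therefore
have total posterior mass at most $O(u,v)$.

Otherwise a strict ancestor $I^*$ of $I$ is a leaf of $\gamma$, with function $g$ say.
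Let $\gamma_I$ be the single leaf $I$ with function $g|_I$. The set $I^*\setminus I$
is the union of the at most $d$ nodes that branch off the path from $I^*$ to $I$. Form
$\gamma'$ by putting $v$ on $I$ and the restrictions of $g$ on these nodes, which
\eqref{eq:re} allows. The function outside $I$ is unchanged. For given $I^*$ and
$\gamma_I=u$ the map is again injective, and as $W(u)=w(I)$,
\[
W(\gamma')\le W(\gamma)+d\,w(I)+W(v)=W(\gamma)-W(u)+W(v)+(d+1)^3 .
\]

There are $d$ choices of $I^*$, so the two cases together give
\[
\Pi^\circ(\gamma_I=u\mid X)\le(d+1)e^{10b(d+1)^3}O(u,v)\le e^{11b(d+1)^3}O(u,v).
\]
Insert \eqref{eq:odds} and take the infimum over $v$. If $u$ violates the inequality
in (a), we obtain
\begin{equation}\label{eq:each}
\Pi^\circ(\gamma_I=u\mid X)\le e^{-bW(u)-x}.
\end{equation}
Next let $g$ be as in (b), let $v$ be the single leaf $I$ with function $g$, and let
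$u$ have at least two leaves. Only the first case can then occur, and
$W(u)\ge2w(I)$. The exponent in \eqref{eq:odds} is at most
$-bW(u)-14bw(I)+12bw(I)-x$, so \eqref{eq:each} holds again.

Summing \eqref{eq:each} over all these pairs $(I,u)$ and using \eqref{eq:kraft}, we
find that the configurations that are not good have posterior mass at most $e^{-x}$
on our event. This proves the theorem. \qed

\subsection{Three lemmas}

From now on $c$ and $C$ are positive constants that may change from line to line.
Unless stated otherwise they depend only on $\alpha$ and $R$. Taylor polynomials have
degree $\lceil\alpha\rceil-1$. If $T$ is the Taylor polynomial of $f\in\HH(\alpha,R)$
at $a$, then $|f^{(l)}(t)-T^{(l)}(t)|\le R|t-a|^{\alpha-l}$ for $l<\alpha$. We also
use A.~A.~Markov's inequality: a polynomial $p$ of degree at most $k$ satisfies
$\sup_I|p'|\le2k^2|I|^{-1}\sup_I|p|$ on any interval $I$.

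\begin{lemma}\label{lem:dict}
The dictionaries of Section~\ref{sec:prior} have the following properties.
\begin{itemize}
\item[(i)] They contain $0$ and $1$, and satisfy \eqref{eq:en} and \eqref{eq:re} with
$A=8$.
\item[(ii)] If $f\in\HH(\alpha,R)$ and $d(I)\ge d_0(\alpha,R)$, there is $g_I\in\GG_I$
with
\[
c\,(|I|/w(I))^\alpha\le g_I-f\le C\,(|I|/w(I))^\alpha\quad\text{on }I.
\]
\item[(iii)] If $g\in\GG_I$ and $T$ is a polynomial of degree less than
$\lceil\alpha\rceil$, there is a node $J\subset I$ with $|J|\ge c|I|/w(I)$ on which
$|g-T|\ge\frac12\sup_I|g-T|$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $d=d(I)$ and $w=w(I)$.

(i) Only \eqref{eq:en} needs proof. There are at most $2^{3w}$ triples $(q,s,j)$.
Given the triple, there are at most $(2^{w/q+2})^q\le2^{3w}$ first pieces and at most
$(2^{2q+2})^{q2^s}\le2^{4w}$ choices for the other increments. Counting $I$ and its
$d$ ancestors gives $|\GG_I|\le(d+1)2^{10w}\le2^{11w}\le e^{8w}$.

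(ii) Take $q=\lceil\alpha\rceil$, the largest admissible $s$, and
$\delta=2^{-j}\in[R\eta^\alpha,2R\eta^\alpha)$. Then $\eta\asymp|I|/w$ and $j\asymp d$,
so $0\le j\le w$ for large $d$. Let $T_i$ be the Taylor polynomial of $f+(q+2)\delta$
at $a_i$. For polynomials of degree less than $q$ put
$\|p\|_i=\max_l|p^{(l)}(a_i)|\eta^l/l!$. Since $a_{i+1}-a_i\le\eta$, the binomial
formula gives $\|p\|_{i+1}\le2^q\|p\|_i$, and Taylor's formula gives
$\|T_{i+1}-T_i\|_{i+1}\le\delta$.

Choose the integers $z_{il}$ successively by rounding, so that
$\|p_i-T_i\|_i\le\delta/2$ for all $i$. Then $|z_{1l}|\le R/\delta+q+3\le2^{w/q}$ for
large $d$, and
\[
|z_{i+1,l}|\le\|T_{i+1}-p_i\|_{i+1}/\delta+\tfrac12\le1+2^{q-1}+\tfrac12\le4^q .
\]
On $J_i$ we have $|p_i-T_i|\le q\delta/2$ and $|T_i-f-(q+2)\delta|\le\delta$. Hence
$\delta\le p_i-f\le(2q+3)\delta$ there. In particular the spline is nonnegative.

(iii) For some $q,s$ with $q^22^s\le w$, the function $g-T$ is a polynomial of degree
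less than $q\lceil\alpha\rceil$ on each node $s$ generations below $I$. This is also
true if $g$ comes from an ancestor, whose weight is smaller. These nodes have length
at least $2^{-s}|I|/4$. Apply Markov's inequality on one where $|g-T|$ has the largest
supremum. It shows that $|g-T|\ge\frac12\sup_I|g-T|$ on an interval of length at least
$c2^{-s}|I|/q^2\ge c|I|/w$. By \eqref{eq:len}, every interval of length $\ell$ contains
a node of length at least $\ell/16$.
\end{proof}

\begin{lemma}\label{lem:hol}
Let $f\in\HH(\alpha,R)$.
\begin{itemize}
\item[(i)] If $I$ is an interval and $S=\sup_If\ge|I|^\alpha$, then $f\ge S/2$ on a
subinterval of length $c|I|$.
\item[(ii)] If $\alpha>1$ and $\inf f>0$, then
$\int_0^1|f'|\le C\int_0^1f^{1-1/\alpha}$, with $C$ independent of $\inf f$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\alpha\le1$ use $|f(s)-f(t)|\le RS(|s-t|/|I|)^\alpha$. For $\alpha>1$ let $T$
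be the Taylor polynomial at a point of $I$. On $I$ we have $|T|\le(1+R)S$ and
$|f'-T'|\le RS/|I|$. Markov's inequality gives $|f'|\le CS/|I|$ on $I$, and the claim
follows.

(ii) Partition $[0,1)$ into the maximal dyadic intervals $V$ with
$|V|^\alpha\le S_V:=\sup_Vf$. Then $S_V\le C|V|^\alpha$, either by maximality or because
$V=[0,1)$. By (i) and its proof,
$\int_V|f'|\le CS_V\le C|V|S_V^{1-1/\alpha}\le C\int_Vf^{1-1/\alpha}$. Now sum over $V$.
\end{proof}

\begin{lemma}\label{lem:bins}
For $m<\infty$, integrable $\la\ge0$ and $f\in\HH(\alpha,R)$,
\[
\|\Phi\la-f\|_2\le C\big(\|\bar\la-\bar f\|_2+m^{-\alpha}\big).
\]
\end{lemma}

\begin{proof}
For the points $0,1,2,4,\dots,2^\kappa$, the Lagrange polynomial belonging to $2^k$ is
\[
\ell_k(y)=\frac y{2^k}\prod_{0\le i\le\kappa,\ i\ne k}\frac{y-2^i}{2^k-2^i}.
\]
For complex $|y|\le2$ the $i$th factor has modulus at most
$2^{-(k-i)_+}(1+2^{1-i})/(1-2^{-|i-k|})$. So $|\ell_k(y)|\le C2^{-k^2/2}$, uniformly in
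$\kappa$, and Cauchy's estimate gives the same bound for $\ell_k'$ on $[0,1]$. On a bin
$[a,a+\Delta)$ in the left half,
\[
P\la(a+y\Delta)=\sum_{k=0}^\kappa2^k\ell_k'(y)\,\frac1{2^k\Delta}\int_a^{a+2^k\Delta}\la,
\qquad0\le y<1,
\]
and symmetrically in the right half. Moving averages are contractions in $\ell^2$, so
Minkowski's inequality yields $\|P\la-Pf\|_2\le C\|\bar\la-\bar f\|_2$.

The operator $P$ reproduces polynomials of degree at most $\kappa$. If
$\kappa\ge\lceil\alpha\rceil-1$, subtracting the Taylor polynomial at $a$ gives
\[
|Pf-f|\le R\Delta^\alpha\Big(1+C\sum_k2^{k(1+\alpha)-k^2/2}\Big)\le C\Delta^\alpha .
\]
Otherwise $m\le C$, and the same bound holds because $|Pf|\le C$. Thus
$\|P\la-f\|_2\le C(\|\bar\la-\bar f\|_2+\Delta^\alpha)$.

Let $g=f+\bar\la-\bar f$ on the bins where $\bar\la\ge\bar f$, and
$g=f\bar\la/\bar f$ on the others. Then $g\ge0$ and $\bar g=\bar\la$.
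Lemma~\ref{lem:hol}(i) implies $f\le C(\bar f+\Delta^\alpha)$, and hence
$|g-f|\le C(|\bar\la-\bar f|+\Delta^\alpha)$. Finally
$\|\Phi\la-g\|_2\le\|P\la-g\|_2$, since projection onto a convex set is a contraction.
The triangle inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:pmain}

Write $f=\la_0$, $\tau=\tau_n$ and $D=\log n$, and let $n$ be large. By
Lemma~\ref{lem:dict}(i), Theorem~\ref{th:gen} applies to the prior \eqref{eq:prior}.
We take $x=D$. It suffices to bound the errors of a fixed good configuration $\gamma$.
We abbreviate $\rho_I=\rho_I(\gamma,f)$. Define the bandwidths
\[
h(t)=\Big(\frac{f(t)+\tau}n\Big)^{\frac1{1+2\alpha}},\qquad h_I=\inf_Ih,\qquad
h_0=n^{-\frac1{1+\alpha}} .
\]
Then
\begin{equation}\label{eq:h}
h_0\le h\le Cn^{-\frac1{1+2\alpha}},\qquad
\frac1{nh_0}=\tau\le h^\alpha\le f+\tau,\qquad
\int_0^1h^{2\alpha}\asymp r_n(f)^2+\tau^2 .
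\end{equation}

\emph{Step 1: Hellinger bounds.} Let $I$ be a node with $|I|\le w(I)h_I$. Its depth
exceeds $d_0$ by \eqref{eq:h}. Since $y\mapsto y^2/(\inf_If+y)$ is increasing, the
function $g_I$ of Lemma~\ref{lem:dict}(ii) satisfies
\begin{equation}\label{eq:chi}
n\int_I\frac{(g_I-f)^2}{g_I}\le\frac{Cn|I|h_I^{2\alpha}}{\inf_If+h_I^\alpha}
\le\frac{Cn|I|h_I^{2\alpha}}{\inf_If+\tau}=\frac{C|I|}{h_I}.
\end{equation}
By the Cauchy--Schwarz inequality, $\chi_Q^2(g)\le\int_Q(g-f)^2/g$ for observed $Q$. If
$|I|\le h_I$, then $w(I)\ge cD^2$. So \eqref{eq:chi} and Theorem~\ref{th:gen}(b) give
\begin{equation}\label{eq:leaf}
\gamma|_I\in\GG_I\quad\text{for every observed node with }|I|\le h_I .
\end{equation}

Let $Q$ be an observed node and let $d^*$ be the least $d$ with
$2^{1-d}\le(d+1)^2h_Q$. Then \eqref{eq:chi} holds for all nodes $I\subset Q$ of depth
at least $d^*$. By minimality, nodes of depth $d^*$ have $w(I)\le32|I|/h_Q$. If
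$d(Q)\le d^*$, take the descendants of depth $d^*$ as leaves, with functions $g_I$.
Otherwise take $Q$ as a single leaf. This shows that $\Psi_n(Q)\le C|Q|/h_Q+w(Q)$. By
Theorem~\ref{th:gen}(a),
\begin{equation}\label{eq:node}
n\rho_Q^2\le C\big(|Q|/h_Q+D^3\big)\quad\text{for every observed node with }|Q|\ge n^{-2}.
\end{equation}

On a single bin $B$ only the integral has to be matched. Suppose $\Delta\ge n^{-2}$,
and choose a node $J\subset B$ of depth $\lceil2\log_2n\rceil+1$, so that
$cn^{-2}\le|J|\le n^{-2}$. Put the constant
$\lceil(\int_Bf+1/n)/|J|\rceil\le2^{w(J)}$ on $J$, and zero on the nodes branching off
the path from $B$ to $J$. This configuration $v$ has $1/n\le\int_B(v-f)\le2/n$. Hence
$n\chi_B^2(v)\le4$, while $W(v)\le CD^3$. Therefore
\begin{equation}\label{eq:bin}
n\rho_B^2\le CD^3\quad\text{for every bin $B$, if }\Delta\ge n^{-2}.
\end{equation}

The first bound in \eqref{eq:hell} is \eqref{eq:node} at the root, because $\Phi$ does
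not change $\rho$. The second follows by summing \eqref{eq:bin} if $m\le n^2$, and from
the first otherwise. In particular $\rho^2\le C\tau$.

\emph{Step 2: there are no spikes.} Let $d_1$ be the least $d$ with $2^{1-d}\le h_0$.
Nodes of depth $d_1$ have lengths in $(h_0/8,h_0]$. We claim that on each such node $I$,
\begin{equation}\label{eq:env}
\bar\gamma\le C\big(\sup\nolimits_I\bar f+D^5\tau\big).
\end{equation}
For these $I$, the nodes provided by Lemma~\ref{lem:dict}(iii) have length at least
$c_0h_0/D^2\ge n^{-2}$, for a constant $c_0>0$. If $\Delta\ge c_0h_0/D^2$, then
\eqref{eq:bin} gives $\bar\gamma\le2\bar f+CD^3/(n\Delta)$, which implies the claim.

If $\Delta<c_0h_0/D^2$, then $I$ is observed and \eqref{eq:leaf} applies. Let
$S=\sup_I\gamma$. Lemma~\ref{lem:dict}(iii) with $T=0$ gives a node $J\subset I$ with
$|J|\ge c_0h_0/D^2$ on which $\gamma\ge S/2$. This node is observed, so
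$\bar\gamma\ge S/2$ on $J$. By \eqref{eq:node},
\[
S/2\le2\sup\nolimits_I\bar f+2\rho_J^2/|J|\le2\sup\nolimits_I\bar f+CD^5\tau .
\]
As $\bar\gamma\le S$ on $I$, the claim follows.

\emph{Step 3: summation.} Descend from the root, stopping at the first node $Q$ that
satisfies $|Q|\le D^3h_Q$ or is a bin. This gives a finite partition $\QQ$ into observed
nodes. By \eqref{eq:h} the root does not satisfy the inequality. Let $Q^+$ be the parent
of $Q$ if $Q$ satisfies it, and $Q^+=Q$ otherwise. In both cases
\begin{equation}\label{eq:stop}
8|Q|\ge|Q^+|>D^3h_{Q^+} .
\end{equation}
In particular $|Q|>h_0$, so $Q$ is a union of nodes of depth $d_1$. By \eqref{eq:node}
or \eqref{eq:bin} we have $n\rho_Q^2\le CD^3$. Writing $\osc_If=\sup_If-\inf_If$, we
also have
\[
\sup\nolimits_Q\bar f\le\sup\nolimits_Qf\le nh_{Q^+}^{1+2\alpha}+\osc_{Q^+}f .
\]
Now use $(y-z)^2\le2(y+z)(\sqrt y-\sqrt z)^2$, then \eqref{eq:env}, $\rho^2\le C\tau$
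and \eqref{eq:stop}. This gives
\begin{equation}\label{eq:sum}
\|\bar\gamma-\bar f\|_2^2\le C\sum_{Q\in\QQ}\big(\sup\nolimits_Qf+D^5\tau\big)\rho_Q^2
\le C\int_0^1h^{2\alpha}+\frac{CD^3}n\sum_{Q\in\QQ}\osc_{Q^+}f+CD^5\tau^2 .
\end{equation}

If $\alpha\le1$, then
$\sum_Q\osc_{Q^+}f\le C\sum_Q|Q|^\alpha\le Ch_0^{\alpha-1}=Cn\tau^2$. The middle term is
then at most $CD^3\tau^2$.

Suppose $\alpha>1$. Each node equals $Q^+$ for at most two $Q$, and all depths are at
most $d_1\le CD$. So $\sum_Q\osc_{Q^+}f\le CD\int|f'|$. Put $y=(f+\tau)/\tau\ge1$. By
Lemma~\ref{lem:hol}(ii), applied to $f+\tau\in\HH(\alpha,R+1)$, the middle term in
\eqref{eq:sum} is at most $CD^4\tau^2\int y^{1-1/\alpha}$. Since
$\frac1\alpha-\frac1{1+2\alpha}\ge\frac1{2\alpha}$, distinguishing the cases
$y\ge D^{8\alpha}$ and $y<D^{8\alpha}$ gives
\[
D^4y^{1-1/\alpha}\le y^{\frac{2\alpha}{1+2\alpha}}+D^{8\alpha}
=h^{2\alpha}/\tau^2+D^{8\alpha}.
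\]

For every $\alpha$ we conclude from \eqref{eq:h} and \eqref{eq:sum} that
\[
\|\bar\gamma-\bar f\|_2\le C\big(r_n(f)+D^{4\alpha+3}\tau\big).
\]
This proves \eqref{eq:main} for $m=\infty$, and Lemma~\ref{lem:bins} then gives it for
$m<\infty$. Finally \eqref{eq:minimax} follows, since
$r_n(f)\le(R/n)^{\alpha/(1+2\alpha)}$ and
$D^{4\alpha+3}\tau=o(n^{-\alpha/(1+2\alpha)})$. \qed

\subsection{Proof of Theorem \ref{th:loc}}

We keep the notation of Appendix~\ref{sec:pmain} and fix a good $\gamma$. The proofs of
\eqref{eq:leaf} and \eqref{eq:node} use $f$ only on the node in question, so both hold
for nodes inside $U$.

For $t\in U$ let $I\subset U$ be the largest node containing $t$ with $|I|\le h_I$. For
large $n$ its parent $I^+$ lies in $U$, and $2|I|>h_{I^+}\ge h_0$. Let $F=\sup_If$. Then
$F\le nh_{I^+}^{1+2\alpha}+C|I|^{\alpha\wedge1}$, and so
\begin{equation}\label{eq:var}
\frac F{n|I|}\le C\big(h(t)^{2\alpha}+\tau^2+n^{-1}\big),\qquad\frac1{n|I|}\le2\tau .
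\end{equation}

Let $T$ be the Taylor polynomial of $f$ at $t$ and $S=\sup_I|\gamma-T|$, so that
$|\gamma(t)-f(t)|\le S$. If $S\le4R|I|^\alpha$, then $S\le Ch(t)^\alpha$. Otherwise
\eqref{eq:leaf} and Lemma~\ref{lem:dict}(iii) give a node $J\subset I$ with
$|J|\ge c|I|/D^2$ on which $|\gamma-f|\ge S/4$. On $J$,
\[
(\sqrt\gamma-\sqrt f)^2\ge\frac{|\gamma-f|^2}{2|\gamma-f|+4F}\ge\frac{cS^2}{S+F}.
\]
Since $n\rho_J^2\le CD^3$, we get $S^2/(S+F)\le CD^5/(n|I|)$. With \eqref{eq:var} this
yields $S\le CD^5(h(t)^\alpha+\tau+n^{-1/2})$. In both cases the theorem follows from
$h(t)^\alpha\le(f(t)/n)^{\alpha/(1+2\alpha)}+\tau$. \qed

\subsection{Proof of Theorem \ref{th:low}}

It suffices to prove the bound separately for $m^{-\alpha}$ and for $r_n(f)+\tau_n$.
For $m<\infty$ and a small constant $a>0$, the two functions
$f+am^{-\alpha}(1\pm\sin2\pi mt)$ belong to $\mathcal U(f)$. They give the same law of
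$X$ and are at $L^2$ distance $\sqrt2\,am^{-\alpha}$. This proves the first bound.

For the second we may assume full observations, and we use Assouad's argument. Define
$h$ and $\tau$ as in Appendix~\ref{sec:pmain}. Partition $[0,1)$ into the maximal dyadic
intervals $I$ with $|I|\le\sup_Ih$. For large $n$ maximality gives $\sup_Ih<2|I|$, so
\[
\Sigma:=\sum_I|I|^{1+2\alpha}\ge c\int_0^1h^{2\alpha}\ge c\,(r_n(f)+\tau)^2 .
\]
By \eqref{eq:h}, $S_I=\sup_I(f+\tau)$ is at least $|I|^\alpha\vee n|I|^{1+2\alpha}$.
Lemma~\ref{lem:hol}(i) gives an interval $I'\subset I$ of length $c|I|$ on which
$f+\tau\ge S_I/2$. Let $\psi_I$ be a fixed nonzero smooth bump with values in $[0,1]$,
rescaled to have support in $I'$. Put
\[
g_\sigma=f+\tau+a\sum_I\sigma_I|I|^\alpha\psi_I,\qquad\sigma_I\in\{0,1\}.
\]
For small $a$ and large $n$ all $g_\sigma$ lie in $\mathcal U(f)$.

If $\sigma$ and $\sigma'$ differ only at $I$, then
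$n\|\sqrt{g_\sigma}-\sqrt{g_{\sigma'}}\|_2^2\le2a^2n|I|^{1+2\alpha}/S_I\le2a^2$. By
\eqref{eq:mom} the two laws have Hellinger affinity at least $e^{-a^2}$. For uniformly
distributed $\sigma$ and small $a$, every estimator of $\sigma_I$ therefore errs with
probability at least $1/4$.

Let $\hat\sigma_I$ minimize the $L^2(I)$ distance between $g_\sigma$ and $\hat\la$, and
put $H=\sum_I|I|^{1+2\alpha}1\{\hat\sigma_I\ne\sigma_I\}$. Then
$\|\hat\la-g_\sigma\|_2^2\ge cH$. Since $H\le\Sigma$ and $\EE H\ge\Sigma/4$, we have
$\PP(H\ge\Sigma/8)\ge1/8$. The same then holds for some fixed $\sigma$. \qed

\subsection{Proof of Theorem \ref{th:sub}}

Constants may now depend on $\Pi'$. For a set $\mathcal B$ of positive prior mass,
\eqref{eq:mom} and the inequalities of Jensen and Markov show that with
$\PP_{f_n}$-probability at least $1-1/n$,
\begin{equation}\label{eq:evid}
\int\frac{L(\la)}{L(f_n)}\,\Pi'(d\la)\ge\frac{\Pi'(\mathcal B)}n
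\exp\Big(-n\sup_{\la\in\mathcal B}\chi^2(\la)\Big),
\end{equation}
where $\chi^2$ refers to $\la_0=f_n$. Below, $K\ge1$ is a large constant.

(i) Under this prior $\la$ is a combination of $Y\ge q$ B-splines of order $q$ with
$Y-q$ inner knots. The variable $Y$ is shifted Poisson, and the coefficients are
independent and uniform on $[M_1,M_2]$. Put
\[
a=\frac{M_1+M_2}2,\qquad k=\big\lceil K(n/\log n)^{\frac1{1+2\alpha}}\big\rceil,\qquad
f_n(t)=a+k^{-\alpha}\sin2\pi kt .
\]
Let $\mathcal B$ be the event that $Y=q$ and all coefficients are within $k^{-\alpha}$ of
$a$. Then $\Pi'(\mathcal B)\ge ck^{-q\alpha}$. B-splines are nonnegative and sum to one,
so on $\mathcal B$ we have $n\chi^2\le Cnk^{-2\alpha}\le CK^{-1-2\alpha}k\log n$. On the
other hand $\Pi'(Y>k/2)\le e^{-ck\log n}$ for large $n$. These constants do not depend on
$K$. For $K$ large, \eqref{eq:mom} and \eqref{eq:evid} give
$\EE_{f_n}\Pi'(Y>k/2\mid X)\to0$.

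If $Y\le k/2$, then $\la$ is a polynomial of degree less than $q$ on at least half of the
$k$ periods of the sine. By scaling, each such period contributes at least
$ck^{-1-2\alpha}$ to $\|\la-f_n\|_2^2$. Hence $\|\la-f_n\|_2\ge ck^{-\alpha}$, which is of
order $\delta_n$.

(ii) Let $j_n=\lceil(n/\log n)^{1/(1+\alpha)}\rceil$ and $k=\lfloor j_n/K\rfloor$, and put
\[
f_n(t)=k^{-\alpha}(\sin2\pi kt)_+\ \text{ for }t\le\tfrac12,\qquad
f_n(t)=1\wedge(4t-2)\ \text{ for }t\ge\tfrac12 .
\]
These functions lie in $\HH(\alpha,R)$ for an $R$ that does not depend on $k$. Let
$\mathcal B$ consist of the histograms with $j_n$ cells whose height on each cell exceeds
the supremum of $f_n$ there by an amount in $[j_n^{-\alpha},2j_n^{-\alpha}]$. On
$\mathcal B$ we have $n\chi^2\le Cnj_n^{-\alpha}\le Cj_n\log n$, and
$\Pi'(\mathcal B)\ge e^{-Cj_n\log n}$. So the right side of \eqref{eq:evid} is at least
$e^{-C_1j_n\log n}$, with $C_1$ independent of $K$.

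Let $Z=\{t\le1/2:f_n(t)=0\}$ and $\mu=n\int_0^{1/4}f_n\ge cK^\alpha j_n\log n$. The event
\[
\Omega=\{N(Z)=0,\ N([0,1/4])\ge\mu/2\}
\]
has $\PP_{f_n}$-probability tending to one. Let $\la$ be a histogram with at most $k$
cells. A cell that meets $[0,1/4]$ intersects $[0,1/2]$ in an interval of length at least
$1/k$, and $Z$ fills at least a quarter of that interval. Hence
$\int_Z\la\ge\frac14\int_0^{1/4}\la$. If $n\int_0^{1/4}\la\le\mu/4$, then
$\PP_\la(\Omega)\le e^{-c\mu}$ by Chernoff's bound. Otherwise
$\PP_\la(\Omega)\le\PP_\la(N(Z)=0)\le e^{-\mu/16}$. Since
$\EE_{f_n}[1_\Omega L(\la)/L(f_n)]\le\PP_\la(\Omega)$, we obtain
$\EE_{f_n}\Pi'(Y\le k\mid X)\to0$ for $K$ large.

Given $X$ and $Y=j>k$, the heights are independent gamma variables with shapes $1+N_i$
and rate $\beta=1+n/j\le2n/k$, where $N_i$ are the cell counts. The density of such a
variable at $y\in[1/2,3/2]$ equals
$\beta\,\PP(\mathrm{Poisson}(\beta y)=N_i)\le C\sqrt\beta$. Each height therefore differs
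from $1$ by at least $c/\sqrt\beta$ with posterior probability at least $1/2$. At least
$j/5$ cells lie in $[3/4,1)$, where $f_n=1$. By Hoeffding's inequality,
$\|\la-f_n\|_2^2\ge c/\beta\ge ck/n$ with conditional posterior probability at least
$1-e^{-ck}$. As $k/n\asymp\delta_n^2$, the proof is complete. \qed

\end{document}
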